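\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,tikz,cite,enumerate,hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conjecture}{Conjecture}
\newtheorem*{thm-konig}{K\H onig--Egerv\'ary Theorem}
\newtheorem*{thm-redei}{R\'edei's Theorem}
\newtheorem*{thm-vizing}{Vizing's Theorem}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\SC}{\omega_S}

\begin{document}

\title{Short proofs for strong cliques in graphs with a forbidden even cycle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A {\it strong clique} of a graph $G$ is a set of edges any two of which meet or are joined by an edge, and $\SC(G)$ denotes the largest size of such a set.
Cho, Choi, Kim, and Park proved that a $C_{2k}$-free graph $G$ with $\Delta(G)\ge1$ satisfies $\SC(G)\le(2k-1)\Delta(G)+(2k-1)^2$ when $k\ge3$.
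They also proved the sharp bound $\SC(G)\le k\Delta(G)-(k-1)$ when, in addition, $G$ is $C_5$-free and $k\ge4$, or $G$ is $\{C_3,C_5\}$-free and $k\ge2$.

We give shorter proofs of all these results.
The main simplification is in the first one, where a case analysis is replaced by a single extremal choice and a formula for the length of a detour.
The bound also improves to $\SC(G)\le(2k-1)(\Delta(G)+1)$.
\end{abstract}

\section{Introduction}

All graphs are finite and simple. We write $\Delta(G)$ for the maximum degree of a graph $G$ and $C_n$ for the cycle of length $n$. A graph is {\it $F$-free} if it has no subgraph, induced or not, isomorphic to $F$. An edge {\it joins} two disjoint edges if it has an end in each. A set of edges of $G$ is a {\it strong clique} if any two of its members meet or are joined by an edge of $G$. The {\it strong clique number} $\SC(G)$ is the largest size of a strong clique.

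This parameter is a lower bound for the strong chromatic index, which Erd\H os and Ne\v set\v ril conjectured to be at most $1.25\Delta(G)^2$. Faudree et al.~\cite{FGST} proposed the same bound for $\SC(G)$, and proved that $\SC(G)\le\Delta(G)^2$ for bipartite $G$. For general graphs, Faron and Postle~\cite{FP} obtained $\frac43\Delta(G)^2$, and Kumar, Mohar, and Pragada~\cite{KMP} lowered the coefficient below $\frac{21}{16}$. A recent preprint of Lu et al.~\cite{LQYS} presents a proof of the conjectured bound on $\SC(G)$ using flag algebras.

\bigskip

Cames van Batenburg, Kang, and Pirot~\cite{CKP} discovered that the growth becomes linear once an even cycle is forbidden: for $k\ge3$, every $C_{2k}$-free graph with an edge satisfies $\SC(G)=O(k^2\Delta(G))$. They expected the extremal graph to be a complete graph on $2k-1$ vertices with pendent edges attached. For $\Delta(G)\ge2k-2$, this graph has a strong clique of size $(2k-1)(\Delta(G)-k+1)$. For bipartite graphs they made the following conjecture, and showed that its bound is attained when $\Delta(G)\ge k-1$.

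\begin{conjecture}[\cite{CKP}]\label{conj:bip}
Every $C_{2k}$-free bipartite graph $G$ with an edge has $\SC(G)\le k\Delta(G)-(k-1)$.
\end{conjecture}

Cho, Choi, Kim, and Park~\cite{CCKP} settled this conjecture, and then weakened its hypothesis.

\begin{theorem}[\cite{CCKP}]\label{thm:bip}
Let $k\ge2$, and let $G$ be a $C_{2k}$-free bipartite graph with $\Delta(G)\ge1$. Then $\SC(G)\le k\Delta(G)-(k-1)$.
\end{theorem}

\begin{theorem}[\cite{CCKP}]\label{thm:c5}
Let $G$ be a $\{C_5,C_{2k}\}$-free graph with $\Delta(G)\ge1$. Then $\SC(G)\le k\Delta(G)-(k-1)$ in each of the following cases:
\begin{enumerate}[\rm(i)]
\item $k\ge4$;
\item $k\in\{2,3\}$ and $G$ is $C_3$-free.
\end{enumerate}
\end{theorem}

With no restriction on odd cycles, they proved $\SC(G)\le(2k-1)\Delta(G)+(2k-1)^2$ for $k\ge3$, which has the optimal coefficient of $\Delta(G)$. We know of no other proofs of these three results. Here we give shorter ones, and obtain the third result with a smaller constant term.

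\begin{theorem}\label{thm:general}
Let $k\ge3$, and let $G$ be a $C_{2k}$-free graph. Then $\SC(G)\le(2k-1)(\Delta(G)+1)$.
\end{theorem}

Our main contribution is the proof of Theorem~\ref{thm:general}. As in~\cite{CCKP}, the essential step is that a strong clique with $2k$ disjoint edges forces a $C_{2k}$. The proof in~\cite[Section~4]{CCKP} constructs paths of prescribed lengths, subject to an exceptional family of ``special'' matchings. It then closes these paths into cycles in several configurations, checking the possible joining edges and the exceptions each time. We instead take a short cycle that visits as many of the disjoint edges as possible, and reroute it through two unvisited ones. One formula gives the length of every rerouting. No path lemma or exceptional family is needed, and the bipartite case is not used.

For Theorems~\ref{thm:bip} and~\ref{thm:c5} we streamline the route of~\cite{CCKP}. The tournament on a matching, the count using a vertex cover, the passage to a minimal subgraph, and the bound $4\Delta(G)-3$ in the presence of a triangle all come from that paper. We shorten the end of the bipartite argument, and treat all triangles in one lemma, whether or not they lie in the strong clique.

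Section~\ref{sec:prelim} states the three classical theorems that we use and proves a lemma on bipartite graphs. Theorems~\ref{thm:bip} and~\ref{thm:c5} are proved in Section~\ref{sec:bip}, and Theorem~\ref{thm:general} in Section~\ref{sec:general}.

\section{Preliminaries}\label{sec:prelim}

We write $N_G(v)$ and $\deg_G(v)$ for the neighborhood and the degree of $v$ in $G$. A {\it vertex cover} is a set of vertices meeting every edge. Any subset of a strong clique is again a strong clique.

\begin{thm-konig}[\cite{Konig,Egervary}]
In a bipartite graph, a smallest vertex cover and a largest matching have the same size.
\end{thm-konig}

\begin{thm-redei}[\cite{Redei}]
Every tournament has a directed Hamiltonian path.
\end{thm-redei}

\begin{thm-vizing}[\cite{Vizing}]
The edges of a graph $H$ can be partitioned into at most $\Delta(H)+1$ matchings.
\end{thm-vizing}

The next statement is part of~\cite[Lemma~2.1]{CCKP}. Our proof avoids the pancyclicity of strong tournaments.

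\begin{lemma}\label{lem:bipmatching}
Let $k\ge3$. If a matching of size $k+1$ is a strong clique of a bipartite graph $G$, then $G$ contains a $C_{2k}$.
\end{lemma}

\begin{proof}
Let the matching be $\{x_0y_0,\ldots,x_ky_k\}$, with all $x_i$ in the same part. For $i\ne j$, at least one of $x_iy_j$ and $x_jy_i$ is an edge. By R\'edei's Theorem, we may number the matching so that $y_0x_0y_1x_1\ldots y_kx_k$ is a path.

Suppose that $G$ is $C_{2k}$-free. Then $x_0y_k\notin E(G)$, so $x_ky_0$ closes the path into a $C_{2k+2}$. Either of the chords $x_0y_2$ and $x_1y_3$ would shorten this cycle by $2$, so $x_2y_0,x_3y_1\in E(G)$. But then replacing $y_0x_0y_1x_1y_2x_2y_3x_3$ with $y_0x_2y_2x_1y_1x_3$ shortens it by $2$, a contradiction.
\end{proof}

\section{Proofs of Theorems~\ref{thm:bip} and~\ref{thm:c5}}\label{sec:bip}

\begin{proof}[Proof of Theorem~\ref{thm:bip}]
Let $\Delta=\Delta(G)$, let $S$ be a strong clique, and let $H$ be the graph formed by the edges of $S$. Let $(X,Y)$ be the bipartition of $H$ inherited from $G$. Given $v\in X$, consider an edge $xy\in S$ with $x\in X$ and $y\notin N_G(v)$. It is joined to every edge of $S$ at $v$, and so
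\begin{equation}\label{eq:dom}
N_H(v)\cup\{y\}\subseteq N_G(x).
\end{equation}

First let $k=2$. If $S$ is a matching, then $|S|\le2\Delta-1$, since each of its edges is joined to at most $2(\Delta-1)$ others. Otherwise we may assume that some $v\in X$ has $\deg_H(v)\ge2$. As $G$ is $C_4$-free, \eqref{eq:dom} shows that $Y\subseteq N_G(v)$. If two edges of $S$ avoiding $v$ had different ends in $Y$, then these ends would have a common neighbor other than $v$, giving a $C_4$. So the edges of $S$ avoiding $v$ all contain the same neighbor of $v$, and $|S|\le\Delta+(\Delta-1)$.

Now let $k\ge3$, and suppose that $|S|\ge k(\Delta-1)+2$. By Lemma~\ref{lem:bipmatching} and the K\H onig--Egerv\'ary Theorem, $H$ has a vertex cover $Z$ with $|Z|\le k$. Some $v\in Z$ has $\deg_H(v)=\Delta$, say $v\in X$. Then \eqref{eq:dom} forces $Y=N_G(v)$, so $|Y|=\Delta$. Hence $k(\Delta-1)+2\le|S|\le\Delta^2$, which gives $\Delta\ge k$. With $p=|Z\cap X|\ge1$ and $q=|Z\cap Y|$, we have
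\[
k\Delta-(k-2)\le|S|\le q\Delta+p(\Delta-q)=(p+q)\Delta-pq.
\]
Thus $p+q=k$ and $pq\le k-2$, so $q=0$.

Write $Z=\{x_1,\ldots,x_k\}$, where $x_i$ is non-adjacent in $H$ to $m_i$ vertices of $Y$ and $m_1\ge\cdots\ge m_k$. Then $\sum_j m_j=k\Delta-|S|\le k-2$. We finish greedily (compare~\cite{MM}). Choose a common neighbor $y_0\in Y$ of $x_k$ and $x_1$. For $i=1,\ldots,k-1$ in turn, choose a new common neighbor $y_i\in Y$ of $x_i$ and $x_{i+1}$. At most $i+m_i+m_{i+1}$ vertices are unavailable for $y_i$. This number equals $i$ if $m_i=0$, and is at most $1+\sum_jm_j$ otherwise, so it is less than $k\le|Y|$. We obtain the cycle $y_0x_1y_1\ldots y_{k-1}x_ky_0$ of length $2k$, a contradiction.
\end{proof}

Let $S$ be a non-empty strong clique of $G$. Following~\cite{CCKP}, call $G$ {\it $S$-minimal} if no proper subgraph of $G$ has $S$ as a strong clique. In that case every vertex lies on an edge of $S$, and every edge outside $S$ is the only edge joining some two disjoint edges of $S$.

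\begin{lemma}\label{lem:triangle}
If $G$ is $C_5$-free and $S$-minimal, then $G$ is bipartite, or $G$ has a triangle and $|S|\le4\Delta(G)-3$.
\end{lemma}

\begin{proof}
Suppose first that $G$ has no triangle; this case goes back to~\cite[Lemma~22]{CKP}. Fix $ab\in S$. Every vertex is within distance $2$ of $\{a,b\}$, so it is the end of a walk of length exactly $2$ from $a$ or from $b$. Color it with one such starting vertex. An edge whose ends have the same color would lie on a closed walk of length $5$, giving a $C_3$ or a $C_5$. So $G$ is bipartite.

Now let $T=\{x,y,z\}$ span a triangle. We claim that every edge $uv\in S$ disjoint from $T$ has an end with at least two neighbors in $T$. Suppose not. If $u$ and $v$ had distinct neighbors in $T$, there would be a $C_5$ on $T\cup\{u,v\}$. So two vertices of $T$, say $x$ and $y$, have no neighbor in $\{u,v\}$.

Then $xy\notin S$, so $xy$ is the only edge joining two disjoint edges $xx',yy'\in S$. These edges are disjoint from $uv$, so each of $x'$ and $y'$ has a neighbor in $\{u,v\}$. Say $x'u\in E(G)$. A common neighbor $w$ of $y$ and $u$ would differ from $x$ and $x'$, and $xx'uwyx$ would be a $C_5$. So $y$ and $u$ have no common neighbor. Hence $y'v\in E(G)$, and symmetrically $x$ and $v$ have no common neighbor. This has two consequences: each of $u$ and $v$ has a common neighbor with exactly one of $x$ and $y$; and $z$ has no neighbor in $\{u,v\}$.

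By the second consequence, the same argument applies to $xz$ and to $yz$. So exactly one end of each side of the triangle has a common neighbor with $u$. This is impossible, and the claim follows.

Suppose that $S$ has two disjoint edges $u_1v_1$ and $u_2v_2$ avoiding $T$, where each $u_i$ has at least two neighbors in $T$. There are $(u_1,u_2)$-paths of each of the lengths $2$, $3$, and $4$ with interior in $T$. An edge joining $u_1v_1$ and $u_2v_2$ gives a $(u_1,u_2)$-path of length $1$, $2$, or $3$ avoiding $T$. Thus $G$ has a $C_5$, a contradiction.

So the edges of $S$ avoiding $T$, if any, form a star or a triangle. There are at most $\Delta(G)$ of them, since in the case of a triangle the claim gives $\Delta(G)\ge4$. At most $3\Delta(G)-3$ edges meet $T$, and the bound follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:c5}]
Let $S$ be a maximum strong clique. The bound increases with $\Delta(G)$, so we may assume that $G$ is $S$-minimal. If $G$ is bipartite, apply Theorem~\ref{thm:bip}. Otherwise Lemma~\ref{lem:triangle} shows that $G$ has a triangle, so $k\ge4$, and that $|S|\le4(\Delta(G)-1)+1\le k(\Delta(G)-1)+1$.
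\end{proof}

\section{Proof of Theorem~\ref{thm:general}}\label{sec:general}

The following statement is~\cite[Lemma~4.3]{CCKP}, for which we give a new proof.

\begin{lemma}\label{lem:matching}
Let $k\ge3$. If a matching $M$ of size $2k$ is a strong clique of a graph $G$, then $G$ contains a $C_{2k}$.
\end{lemma}

\begin{proof}
Suppose that $G$ is $C_{2k}$-free. For every two edges of $M$, fix one edge joining them and call it their {\it link}. A {\it tour} of {\it size} $t\ge3$ is a cyclic sequence $(e_1,\ldots,e_t)$ of distinct edges of $M$, with indices taken modulo $t$. It {\it traverses} $e_i$ if the links from $e_{i-1}$ and from $e_{i+1}$ arrive at different ends of $e_i$. The $t$ links between consecutive terms and the traversed edges together form a cycle of $G$. The {\it length} of the tour is the length of this cycle, that is, $t$ plus the number of traversed edges.

Some tour has length at most $2k-2$. For $k\ge4$, any tour of size $3$ will do. For $k=3$, three of the five links at an edge $e\in M$ have a common end $x\in e$. Let them be $xu_1,xu_2,xu_3$, where $u_iu_i'\in M$. As $xu_1u_1'u_2'u_3'u_3x$ is not a cycle, the link of some pair $u_iu_i'$, $u_ju_j'$ contains $u_i$ or $u_j$. This pair and $e$ form a tour of length at most $4$.

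Among the tours of length at most $2k-2$, choose $(e_1,\ldots,e_t)$ with the largest size $t$ and, subject to this, the largest length $L$. Let $C$ be its cycle. Since $G$ is $C_{2k}$-free,
\begin{equation}\label{eq:max}
\text{a tour of size greater than $t$ and length at most $2k$ has length $2k-1$.}
\end{equation}
Call the edges of $M$ outside the chosen tour {\it spare}. There are $2k-t\ge2$ of them, and at least three if some $e_i$ is traversed.

Let $f$ be a spare edge. Its {\it leg} to $e_i$ is the path that starts along the link from $f$ to $e_i$ and, if it has not yet reached $C$, continues along $e_i$. This leg runs from a vertex $p_i\in f$ to a vertex $v_i\in e_i$ on $C$, called the {\it foot} of $f$ on $e_i$. Its length $\ell_i$ is $1$ or $2$, and $\ell_i=1$ if $e_i$ is traversed.

For $e_i\ne e_j$, let $d(i,j)$ be the length of the arc of $C$ from $v_i$ forward to $v_j$. Form a new tour by putting $f$ in place of the terms, if any, strictly between $e_i$ and $e_j$. Its cycle is obtained by replacing that arc with a {\it detour}, which consists of the two legs together with $f$ if $p_i\ne p_j$. See Figure~\ref{fig:detour}. The length therefore changes by
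\begin{equation}\label{eq:gain}
\gamma(i,j)=\ell_i+\ell_j+[p_i\ne p_j]-d(i,j),
\end{equation}
where the bracket is $1$ if $p_i\ne p_j$ and $0$ otherwise.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.05,every node/.style={font=\small}]
\draw (-0.2,0)--(6.6,0) node[right]{$C$};
\draw[line width=2pt] (1,0)--node[left]{$e_i$}(1,0.9);
\draw[line width=2pt] (2.6,0)--node[right]{$e_{i+1}$}(2.6,0.9);
\draw[line width=2pt] (4.2,0)--node[below]{$e_{i+2}$}(5.6,0);
\draw[line width=2pt] (2.4,1.8)--node[above]{$f$}(4,1.8);
\draw (1,0.9)--(2.4,1.8);
\draw (4,1.8)--(5.6,0);
\foreach \a/\b in {1/0,1/0.9,2.6/0,2.6/0.9,4.2/0,5.6/0,2.4/1.8,4/1.8}
  \fill (\a,\b) circle (2.3pt);
\node[below] at (1,-0.05) {$v_i$};
\node[below right] at (5.45,-0.05) {$v_{i+2}$};
\node[above left] at (2.4,1.8) {$p_i$};
\node[above right] at (4,1.8) {$p_{i+2}$};
\end{tikzpicture}
\caption{A detour with $\gamma(i,i+2)=2+1+1-3=1$. The edges of $M$ are thick.}
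\label{fig:detour}
\end{figure}

We call the place between $e_i$ and $e_{i+1}$ {\it gap $i$}. Its {\it cost} for $f$ is $\gamma(i,i+1)$, which is at most $4$. The gap is {\it cheap} for $f$ if its cost is at most $2$, and {\it expensive} otherwise. The first three claims hold for every spare edge $f$.

\begin{claim}\label{cl:parity}
The length $L$ is even, and $\gamma(i,i+2)\ne2$ for all $i$. If a gap is cheap, then its cost is $1$ and $L=2k-2$.
\end{claim}

\begin{proof}
The number of indices $i$ with $p_i\ne p_{i+1}$ is even, and $\sum_id(i,i+1)=L$. So the sum of the $t$ costs has the parity of $L$. If $L$ were odd, some cost would be odd, and hence at most $3$. Inserting $f$ in that gap would give an even length at most $2k$, contrary to \eqref{eq:max}. Thus $L$ is even.

If $\gamma(i,i+2)=2$, then some tour of size $t$ has even length $L+2\le2k$. This contradicts the choice of $L$ or gives a $C_{2k}$. Finally, if a gap has cost $c\le2$, then $L+c=2k-1$ by \eqref{eq:max}. So $c=1$ and $L=2k-2$.
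\end{proof}

\begin{claim}\label{cl:expensive}
\leavevmode
\begin{enumerate}[\rm(a)]
\item If gap $i$ is expensive, then $d(i,i+1)=1$.
\item If gaps $i-1$ and $i$ are both expensive, then $\ell_i=2$.
\end{enumerate}
\end{claim}

\begin{proof}
(a) If $d(i,i+1)\ge2$, then $e_i$ or $e_{i+1}$ is traversed, so the cost is at most $1+2+1-2=2$.

(b) Suppose that $\ell_i=1$. By (a) and \eqref{eq:gain}, we have $\ell_{i-1}=\ell_{i+1}=2$ and $p_{i-1}\ne p_i\ne p_{i+1}$. Then $p_{i-1}=p_{i+1}$ and $\gamma(i-1,i+1)=2+2+0-2=2$, contrary to Claim~\ref{cl:parity}.
\end{proof}

\begin{claim}\label{cl:cheap}
Some gap is cheap for $f$. In particular, $L=2k-2$.
\end{claim}

\begin{proof}
Otherwise, Claim~\ref{cl:expensive} gives $d(i,i+1)=1$ and $\ell_i=2$ for all $i$. So $t=L$, and $t\ge4$ as $L$ is even. Since $\gamma(i,i+2)\ne2$, we have $p_i\ne p_{i+2}$ for all $i$. After shifting the indices, $p_1=p_2\ne p_3=p_4$. Thus $\gamma(2,3)=4$ and $\gamma(1,4)=2$. By \eqref{eq:max}, the first equality forces $L=2k-2$, and then the second gives a $C_{2k}$.
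\end{proof}

\begin{claim}\label{cl:two}
After rotating and possibly reversing the tour, there are distinct spare edges $f$ and $g$ such that gap $t$ is cheap for $g$, and $f$ has the same feet as $g$ on $e_t$ and on $e_1$.
\end{claim}

\begin{proof}
If no edge is traversed, then all spare edges have the same feet, and Claim~\ref{cl:cheap} suffices. Otherwise there are at least three spare edges, so two of them, $f$ and $g$, have the same foot on a given traversed edge. Index the tour so that this edge is $e_t$ and the forward arc from the common foot begins with $e_t$. For both $f$ and $g$ we then have $d(t,1)\ge2$, so gap $t$ is cheap and has cost $1$. If $d(t,1)=3$, then $e_1$ is also traversed, and the cost is at most $1+1+1-3=0$. Hence $d(t,1)=2$ for both, and their feet on $e_1$ coincide as well.
\end{proof}

Fix such $f$ and $g$. From now on, $\gamma$, $d$, $\ell_i$, and $p_i$ refer to $f$. We show that
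\begin{equation}\label{eq:notone}
\gamma(i,j)\ne1\quad\text{whenever } 1\le i<j\le t \text{ and } j\le i+2.
\end{equation}
Suppose that $\gamma(i,j)=1$. By Claim~\ref{cl:two}, the arc replaced by this detour shares no edge with the arc replaced when $g$ is inserted in gap $t$. Taking both detours gives a closed walk of length $L+2=2k$. This walk is the cycle of the tour $(e_1,\ldots,e_i,f,e_j,\ldots,e_t,g)$, except that it runs along $e_1$ or $e_t$ and immediately back if both detours have a leg of length $2$ to that edge. So this tour has even length at most $2k$. Its size is greater than $t$, contrary to \eqref{eq:max}. This proves \eqref{eq:notone}.

By \eqref{eq:notone} and Claim~\ref{cl:parity}, gaps $1,\ldots,t-1$ are expensive for $f$. So gap $t$ is cheap for $f$ by Claim~\ref{cl:cheap}, and $\ell_2=\cdots=\ell_{t-1}=2$ by Claim~\ref{cl:expensive}. If $\ell_t=\ell_1=2$, then $d(t,1)=1$ and gap $t$ is expensive. So, reversing the tour if necessary, we may assume that $\ell_1=1$. As $d(1,3)=2$, we get
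\[
\gamma(1,3)=\ell_3-1+[p_1\ne p_3].
\]
This number is neither $1$ nor $2$, by \eqref{eq:notone} and Claim~\ref{cl:parity}. Hence $p_1=p_3$ and $\ell_3=1$, and the latter forces $t=3$. But then the cheap gap $t$ has cost $1+1+0-(L-2)$, which is even. This contradicts Claim~\ref{cl:parity} and proves Lemma~\ref{lem:matching}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
By Vizing's Theorem, a strong clique of $G$ is a union of at most $\Delta(G)+1$ matchings. By Lemma~\ref{lem:matching}, each of them has at most $2k-1$ edges.
\end{proof}

\begin{remark}
Vizing's Theorem only replaces the short count at the end of~\cite{CCKP}, which recovers the original bound from Lemma~\ref{lem:matching} without it. The lemma itself is sharp, as the complete graph on $2k-1$ vertices with a pendent edge at each vertex shows. It fails for $k=2$, since the five spokes of the Petersen graph form a strong clique. We do not determine the best constant term in Theorem~\ref{thm:general}.
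\end{remark}

\begin{thebibliography}{99}

\bibitem{CKP}
W.~Cames van Batenburg, R.~J. Kang, and F.~Pirot.
Strong cliques and forbidden cycles.
{\it Indag. Math.}, 31:64--82, 2020. Numbering refers to arXiv:1903.06087.

\bibitem{CCKP}
E.-K. Cho, I.~Choi, R.~Kim, and B.~Park.
The strong clique number of graphs with forbidden cycles.
arXiv:2003.10139, 2020.
Published as: The strong clique index of a graph with forbidden cycles, {\it J. Graph Theory}, 2021.
Numbering and comparisons refer to the arXiv version.

\bibitem{Egervary}
J.~Egerv\'ary.
Matrixok kombinatorius tulajdons\'agair\'ol.
{\it Mat. Fiz. Lapok}, 38:16--28, 1931.

\bibitem{FP}
M.~Faron and L.~Postle.
On the clique number of the square of a line graph and its relation to maximum degree of the line graph.
{\it J. Graph Theory}, 92:261--274, 2019.

\bibitem{FGST}
R.~J. Faudree, R.~H. Schelp, A.~Gy\'arf\'as, and Zs.~Tuza.
The strong chromatic index of graphs.
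{\it Ars Combin.}, 29B:205--211, 1990.

\bibitem{Konig}
D.~K\H onig.
Gr\'afok \'es m\'atrixok.
{\it Mat. Fiz. Lapok}, 38:116--119, 1931.

\bibitem{KMP}
H.~Kumar, B.~Mohar, and S.~Pragada.
An improved bound for the strong clique index of graphs.
arXiv:2607.02698, 2026.

\bibitem{LQYS}
Z.~Lu, C.~Qiao, Q.~Ying, and H.~Song.
The proof of the Faudree--Gy\'arf\'as--Schelp--Tuza conjecture.
arXiv:2611.38638, 2026.

\bibitem{MM}
J.~Moon and L.~Moser.
On Hamiltonian bipartite graphs.
{\it Israel J. Math.}, 1:163--165, 1963.

\bibitem{Redei}
L.~R\'edei.
Ein kombinatorischer Satz.
{\it Acta Litt. Sci. Szeged}, 7:39--43, 1934.

\bibitem{Vizing}
V.~G. Vizing.
On an estimate of the chromatic class of a $p$-graph.
{\it Diskret. Analiz}, 3:25--30, 1964.

\end{thebibliography}

\end{document}
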